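# A Minimal Axiomatisation of ZX-Calculus with a One-Parameter Euler Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest known complete axiomatisations of the pure qubit ZX-Calculus rely on a single non-linear rule, an Euler decomposition with three or, at best, two free angles. They were recently made minimal, in the sense that no rule can be deleted.

We show that the Euler rule itself is still largely redundant: one free angle is enough. It suffices to decompose the gates $THZ_\alpha$. This gives a complete and minimal set of seven rules whose instances form a strict subset of those of the best previous axiomatisation. The number of parameters is optimal.

## 1 Introduction

The ZX-Calculus of Coecke and Duncan [5] represents linear maps on qubits by graphs whose nodes carry angles, and replaces matrix computations by local rewriting. A set of rules is complete when it proves every equality that holds between the underlying matrices.

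Completeness was obtained first for the Clifford fragment [2], then for Clifford+T [8], and then for the whole language [7, 9]. Vilmart [14] reduced the rules for the whole language to a few Clifford-like equations and an Euler decomposition. He left open the necessity of the bialgebra rule and of one identity rule. Following work on the Clifford fragment [3, 12], Stoltz and Vilmart [13] settled both questions. Their smaller axiomatisation has seven rules, all necessary.

A rule, however, is a family of equations, and a necessary rule may have many unnecessary instances. This matters most for the rule that relates angles non-linearly, which cannot be avoided [9] and which carries all the trigonometry of the calculus. Its number of free angles has decreased over time:

| Axiomatisation | Non-linear rule | Free angles |
|---|---|---|
| Jeandel, Perdrix and Vilmart [9] | (A) | 4 |
| First sets of [14] and [13] | (EU) | 3 |
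| Second sets of [14] and [13] | (EU′) | 2 |
| This paper | (EU$_T$) | 1 |

We prove that one of the two angles of (EU′) can be frozen at $\pi/4$. What remains is
$$T\,H\,Z_\alpha=e^{i\gamma}\,X_{\beta_3}Z_{\beta_2}X_{\beta_1},\tag{EU$_T$}$$
where the angles on the right are analytic functions of $\alpha$, with no degenerate case. No rule is added in exchange, and the resulting set is still minimal. We also show that the last parameter cannot be removed, whatever linear rules are allowed.

The difficulty is to recover a two-parameter family from a one-parameter one. Our main tool is a Clifford operation that turns identities between rotations into identities between real, non-unitary matrices. It lets us prove that real states can be multiplied. Multiplication then lets us chain three one-parameter identities into an arbitrary *symmetric* Euler decomposition. A classical argument on half-turns gives all the others.

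Section 2 presents the rules and the results. Section 3 recovers Clifford reasoning, Section 4 treats real states, and Section 5 concludes the proof of completeness. Detailed proofs are in the Appendix.

## 2 ZX-Calculus

### 2.1 Diagrams and standard interpretation

Diagrams are built by sequential and parallel composition from wires, the swap $\sigma$, cups, caps, the Hadamard node $H$, and the green and red spiders $Z^{n,m}_\alpha,X^{n,m}_\alpha:n\to m$. As usual, angles are read modulo $2\pi$. The *value* of a diagram is its standard interpretation, given on spiders by
$$[\![Z^{n,m}_\alpha]\!]=|0\rangle^{\otimes m}\langle0|^{\otimes n}+e^{i\alpha}|1\rangle^{\otimes m}\langle1|^{\otimes n},\qquad [\![X^{n,m}_\alpha]\!]=|+\rangle^{\otimes m}\langle+|^{\otimes n}+e^{i\alpha}|-\rangle^{\otimes m}\langle-|^{\otimes n}.$$

We write diagrams as terms. Juxtaposition is composition, from right to left. Scalars, i.e. $0\to0$ diagrams, are written as factors, and $1$ is the empty diagram. The transpose $D^\top$ is obtained by bending all the wires of $D$.

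We abbreviate $Z_\alpha=Z^{1,1}_\alpha$, $X_\alpha=X^{1,1}_\alpha$, $Z=Z_\pi$, $X=X_\pi$, $S=Z_{\pi/2}$, $T=Z_{\pi/4}$, and
$$p_\alpha=Z^{0,1}_\alpha,\quad \mathbf 1=p_0,\quad u=X^{0,1}_0,\quad \mu=Z^{2,1}_0,\quad \Delta=Z^{1,2}_0,\quad \nu=X^{2,1}_0 .$$
The scalars
$$\rho=u^\top\mathbf 1,\qquad \tau=Z^{3,0}_0X^{0,3}_0,\qquad \omega(\gamma)=\tau\,X^{1,0}_\pi p_\gamma$$
have values $\sqrt2$, $1/\sqrt2$ and $e^{i\gamma}$.

### 2.2 Calculus

Only connectivity matters, and rules may be applied to subdiagrams. The axiomatisation $\mathrm{ZX}_T$ consists of the following seven rules.

| Rule | Equation |
|---|---|
| (S) | green spiders joined by at least one wire fuse, and their angles add |
| (I$_g$) | $Z_0=I$ |
| (IV) | $\tau\,u^\top p_\alpha=1$ |
| (CP) | $\rho\,\Delta u=u\otimes u$ |
| (B) | $\rho\,(\nu\otimes\nu)(I\otimes\sigma\otimes I)(\Delta\otimes\Delta)=\Delta\nu$ |
| (H) | $H^{\otimes m}X^{n,m}_\alpha H^{\otimes n}=Z^{n,m}_\alpha$ |
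| (EU$_T$) | $THZ_\alpha=\omega(\gamma)\,X_{\beta_3}Z_{\beta_2}X_{\beta_1}$ |

In (EU$_T$),
$$\begin{aligned}
\beta_1&=\tfrac\pi2+\arctan(\cos\alpha),& \beta_2&=\arccos\tfrac{\sin\alpha}{\sqrt2},\\
\beta_3&=\arg(-\sin\alpha+i\sqrt2\cos\alpha),& \gamma&=\arg\!\big(1+e^{i\alpha}+e^{i\pi/4}(1-e^{i\alpha})\big)-\tfrac{\beta_2}2 .
\end{aligned}\tag{1}$$
The first six rules are those of [14]. By (H) and (I$_g$), it makes no difference which node of $u^\top p_\alpha$ carries the angle in (IV). We do not assume the red identity rule (I$_r$): $X_0=I$.

An equality between diagrams will always mean an equality derivable in $\mathrm{ZX}_T$. A *unit* is a scalar with a derivable inverse, and $D\sim D'$ means that $D=sD'$ for some unit $s$. Invertibility of diagrams is also meant derivably. In particular, we do not assume that a scalar with non-zero value is a unit.

### 2.3 The Euler Angles

Vilmart's rule (EU′) is
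$$Z_{\alpha_2}HZ_{\alpha_1}=\omega(\gamma)X_{\beta_3}Z_{\beta_2}X_{\beta_1}.$$
Setting $x^\pm=\frac{\alpha_1\pm\alpha_2}2$, $z=-\sin x^++i\cos x^-$ and $z'=\cos x^+-i\sin x^-$, its angles are
$$\beta_1=\arg z+\arg z',\quad \beta_2=2\arg(i+|z/z'|),\quad\beta_3=\arg z-\arg z',\quad\gamma=x^+-\arg z+\tfrac{\pi-\beta_2}2,$$
with conventions for $z=0$ and $z'=0$. One computes
$$|z|^2=1+\sin\alpha_1\sin\alpha_2,\qquad |z'|^2=1-\sin\alpha_1\sin\alpha_2,$$
$$zz'=-\cos\alpha_1\sin\alpha_2+i\cos\alpha_2,\qquad z\overline{z'}=-\sin\alpha_1\cos\alpha_2+i\cos\alpha_1,$$
$$2ie^{ix^+}\bar z=1+e^{i\alpha_1}+e^{i\alpha_2}(1-e^{i\alpha_1}).$$
For $(\alpha_1,\alpha_2)=(\alpha,\pi/4)$, neither $z$ nor $z'$ vanishes, and these formulas give (1). So (EU$_T$) is exactly the restriction of (EU′) to the line $\alpha_2=\pi/4$. In particular it is sound.

**Theorem 1.** *$\mathrm{ZX}_T$ is complete for pure qubit quantum mechanics: for all diagrams $D_1,D_2$,*
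$$[\![D_1]\!]=[\![D_2]\!]\iff \mathrm{ZX}_T\vdash D_1=D_2 .$$

By [14, Theorem 2], the first six rules together with (I$_r$) and (EU′) are complete. Our task is therefore to derive (I$_r$) and every instance of (EU′).

### 2.4 On Minimality

Call a rule *linear* if its angles have the form $c+\sum_j n_j\alpha_j$, with $c\in\pi\mathbb Q$ and $n_j\in\mathbb Z$, and its variables $\alpha_j$ range freely over $\mathbb R$. All our rules except (EU$_T$) are linear.

**Theorem 2.** *No complete axiomatisation consists of sound linear rules together with fewer than continuum many further sound equations.*

The proof is a variant of the angle-substitution arguments of [11, 9]. Clément, Delorme and Perdrix [4] gave a cardinality bound of this kind for circuits.

These two theorems determine the optimal number of parameters, in a sense that does not depend on any parametrisation. Define the *rank* of an equation as the transcendence degree over $\mathbb Q$ of the field generated by the numbers $e^{i\theta}$, where $\theta$ ranges over its angles. Generic instances of (EU) and (EU′) have ranks 3 and 2. Every instance of (EU$_T$) has rank at most 1, and there are only countably many equations of rank 0. Hence *linear rules together with the sound equations of rank at most $k$ are complete if and only if $k\geq1$.*

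Stoltz and Vilmart [13] proved that in the set formed by our first six rules and (EU′), no rule follows from the others. This property passes to $\mathrm{ZX}_T$.

**Corollary 3.** *$\mathrm{ZX}_T$ is minimal: none of its seven rules follows from the other six.*

## 3 Clifford

For states $a,b:0\to1$, put $a\cdot b=\mu(a\otimes b)$ and $\operatorname{diag}(a)=\mu(a\otimes I)$. We call $\operatorname{diag}(a)$ a *green map* and $H\operatorname{diag}(a)H$ a *red map*. By (S) and (I$_g$), green maps are symmetric and commute with each other, and
$$\operatorname{diag}(a)\mathbf 1=a,\qquad \operatorname{diag}(a)\operatorname{diag}(b)=\operatorname{diag}(a\cdot b),\qquad \operatorname{diag}(p_\alpha)=Z_\alpha .$$

A diagram is *Clifford* if its angles are multiples of $\pi/2$. We use the completeness theorem of [3], in the form recalled in [14, Sections 2.4 and 3]. It states that all sound equations between Clifford diagrams follow from (S), (I$_g$), (I$_r$), (CP), (B), (H), the equation $\tau\rho=1$, the rule
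$$H=S\,\nu(p_{-\pi/2}\otimes I)\,S,\tag{HD}$$
and a rule (ZO) whose two sides have value zero.

Stoltz and Vilmart [13] discovered that (I$_r$) is derivable in the presence of the unrestricted Euler rule. We need this for the restricted rule, so we give a derivation that uses only the instances $\alpha=\pm\pi/2$.

**Proposition 4.** *The rules (I$_r$) and (HD) are derivable, and $\omega(-\pi/4)$ is equal to a Clifford scalar.*

The next lemma replaces most graphical calculations. A *Clifford context* is a Clifford diagram with holes, each hole occurring exactly once. It defines a multilinear function of the matrices put in the holes.

**Lemma 5 (Multilinearity).** *If two Clifford contexts define the same non-zero multilinear function, then filling their holes with the same arbitrary diagrams gives derivably equal diagrams.*

In particular, a non-zero matrix represented by a Clifford diagram determines that diagram up to derivable equality. We use the matrix as its name, as in $|0\rangle$, $\sqrt2$ or $-1$. For example, $\omega(\gamma)=\langle1|p_\gamma$, and (IV) reads $\langle0|p_\gamma=1$. Lemma 5 also shows that green maps and red maps are each closed under conjugation by Pauli matrices.

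**Lemma 6 (Separation).** *If $D$ is a green map, $E$ is a red map and $DE\sim I$, then $D\sim I$ and $E\sim I$.*

**Proposition 7 ($\pi$-commutation).** *For all $\alpha,\beta$, we have $\omega(\alpha)\omega(\beta)=\omega(\alpha+\beta)$, $\omega(0)=1$ and $XZ_\beta X=\omega(\beta)Z_{-\beta}$.*

## 4 Real States

Define the *real state*
$$\varphi(\theta)=\omega(-\theta)\tfrac1{\sqrt2}SHp_{2\theta},\qquad\text{whose value is }(\cos\theta,\sin\theta)^\top .$$
If $P$ is a Pauli matrix times a power of $i$, let $P[a]$ be the Clifford context with value $a_0I+a_1P$. It is a controlled-$P$ gate whose control is fed with $a$ and closed by $\mathbf 1^\top$.

The matrices $\mathbf i=-iX$, $\mathbf j=XZ$ and $\mathbf k=-iZ$ multiply as the quaternion units. For $\mathbf q\in\{\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, define the *rotation*
$$R_{\mathbf q}(\theta)=\mathbf q[\varphi(\theta)],\qquad\text{whose value is }\cos\theta+\mathbf q\sin\theta .$$

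**Lemma 8.**

1. $R_{\mathbf k}(\theta)=\omega(-\theta)Z_{2\theta}$ *and* $R_{\mathbf i}(\theta)=\omega(-\theta)X_{2\theta}$.
2. $R_{\mathbf q}(\theta)R_{\mathbf q}(\theta')=R_{\mathbf q}(\theta+\theta')$ *and* $R_{-\mathbf q}(\theta)=R_{\mathbf q}(-\theta)$. *For every Clifford unitary* $C$, $CR_{\mathbf q}(\theta)C^{-1}=R_{C\mathbf qC^{-1}}(\theta)$.
3. *For $\theta\in\frac\pi4\mathbb Z$, the diagrams $\varphi(\theta)$ and $R_{\mathbf q}(\theta)$ are equal to Clifford diagrams.*
4. $R_{\mathbf i}(\theta)$ *and* $R_{\mathbf k}(\theta)$ *are symmetric,* $R_{\mathbf j}(\theta)^\top=R_{\mathbf j}(-\theta)$, *and* $\varphi(\theta)=R_{\mathbf j}(\theta)|0\rangle$.

We use this lemma freely from now on. It gives, for instance,
$$R_{\mathbf j}(\theta)\varphi(\theta')=\varphi(\theta+\theta'),\quad Z\varphi(\theta)=\varphi(-\theta),\quad X\varphi(\theta)=\varphi(\tfrac\pi2-\theta),\quad H\varphi(\theta)=\varphi(\tfrac\pi4-\theta).$$

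After Proposition 7, the rule (EU$_T$) is used only through the following form.

**Lemma 9.** *Let $\mathbf p,\mathbf q,\mathbf r$ be $\mathbf i,\mathbf j,\mathbf k$ in any order, and let $\varepsilon=\pm1$. For every $y$ there are angles $x,a,b,x',a',b'$ such that*
$$R_{\mathbf p}(\varepsilon\tfrac\pi8)R_{\mathbf q}(y)\;\sim\;R_{\mathbf q}(x)R_{\mathbf p}(a)R_{\mathbf r}(b)\;\sim\;R_{\mathbf q}(x')R_{\mathbf r}(a')R_{\mathbf p}(b').$$

We now leave the unitary world. Write a $2\times2$ matrix as $N=\sum_{c,d\in\{0,1\}}n_{cd}X^cZ^d$. The two-qubit state $(n_{cd})$ is obtained from $N$ by bending a wire and applying the Bell change of basis, which is an invertible Clifford diagram. The following operations are therefore Clifford contexts, with a hole for $N$ and, in the last two, a hole for a state $v$:
$$L:n_{cd}\mapsto i^{c\oplus d}n_{cd},\qquad \Phi_v:n_{cd}\mapsto v_c\,n_{cd},\qquad \Psi_v:n_{cd}\mapsto v_d\,n_{cd}.$$

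The operation $L$ fixes $I$ and $\mathbf j$, and sends $\mathbf i$ to $X$ and $\mathbf k$ to $Z$. Applied to Lemma 9, it gives a one-parameter identity between real matrices. From it we extract a two-parameter statement.

**Proposition 10 (Multiplication).** *If $\theta,\theta'\notin\frac\pi2\mathbb Z$ and $\tan\theta''=\tan\theta\tan\theta'$, then*
$$\varphi(\theta)\cdot\varphi(\theta')\sim\varphi(\theta'').$$
*Hence the states $\varphi(\theta)$ with $\theta\notin\frac\pi2\mathbb Z$ form, modulo $\sim$, a group $\Lambda$ with identity $\mathbf 1$.*

In [14], states are merged by a direct use of the full Euler rule. Here the order is reversed, and the Euler rule will be obtained from the merging of states.

## 5 Symmetric Decompositions and Completeness

Consider the symmetric Euler decompositions
$$A(x,a)=R_{\mathbf k}(x)R_{\mathbf i}(a)R_{\mathbf k}(x),\qquad B(y,b)=R_{\mathbf i}(y)R_{\mathbf k}(b)R_{\mathbf i}(y).$$
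Conjugation by $H$ exchanges $A$ and $B$. Such decompositions also play a role in the work of Coecke and Wang on two-qubit circuits [6].

Lemma 9 relates $A$ and $B$ when $x$ or $y$ equals $\pi/8$. The middle angles enter through the commuting actions $\Phi$ and $\Psi$ of the group $\Lambda$, and this allows three such relations to be chained.

**Proposition 11.** *For all $x,a$ there are $y,b$ such that $A(x,a)\sim B(y,b)$.*

Call a product of rotations a *word*. The next lemma shows that symmetric decompositions imply all relations between words. Its proof is the three-reflections argument of classical geometry [1].

**Lemma 12.** *Let $U$ be a group of units containing $-1$, and write $\approx$ for derivable equality up to a factor in $U$. Suppose that for all $x,a$ there are $y,b$ with $A(x,a)\approx B(y,b)$. Then any two words whose values agree up to sign are related by $\approx$.*

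We apply this lemma twice. The first application, with all units, shows that Proposition 11 holds with no scalar at all. The second, with $U=\{\pm1\}$, then gives the following.

**Proposition 13.** *Two words with the same value are derivably equal.*

*Proof of Theorem 1.* The rule (I$_r$) is given by Proposition 4. By Lemmas 5 and 8,
$$H=\omega(\tfrac\pi2)R_{\mathbf i}(\tfrac\pi4)R_{\mathbf k}(\tfrac\pi4)R_{\mathbf i}(\tfrac\pi4),$$
and every $Z_\alpha$ or $X_\alpha$ is a phase $\omega(\cdot)$ times a rotation. So the two sides of an instance of (EU′) equal $\omega(\delta)g$ and $\omega(\delta')g'$ for some words $g,g'$.

The two sides have the same value, and words have determinant 1. Hence $\delta-\delta'\in\pi\mathbb Z$. Since $\omega(\pi)I=R_{\mathbf k}(\pi)$, we may assume $\delta=\delta'$. Then $g=g'$ by Proposition 13. Thus (EU′) is derivable, and [14, Theorem 2] gives completeness. ∎

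## 6 Discussion and Further Work

Beyond six linear rules, all of pure qubit quantum mechanics follows from the Euler decomposition of one curve of gates, $\alpha\mapsto THZ_\alpha$. In particular, an interpretation that satisfies the six linear rules is a model of the full calculus as soon as it satisfies the Euler rule on this curve.

Our minimality statements concern the rules and the number of parameters. We do not claim that every value of $\alpha$ is needed. Two further questions remain open.

- *Can $\pi/4$ be replaced by any non-Clifford angle?* Apart from Proposition 4, the step most closely tied to this value is the invertibility of the map $M$ in the proof of Proposition 10. It uses the fact that $\cos\frac\pi4$ is a Clifford scalar.
- *Does one parameter suffice for quantum circuits?* The minimal theories of [4] use Euler rules with two or three parameters. Our proof passes through non-unitary maps, so it does not transfer directly.

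## A Appendix

### A.1 Proofs for Minimality

**Proof of Theorem 2.** Let $V\subset\mathbb R$ be the $\mathbb Q$-span of $\pi$ and of the angles occurring in the further equations. Its cardinality is less than the continuum.

The function $\beta(\alpha)=\arccos(\cos\alpha/\sqrt2)$ is analytic and not affine. So for each $c\in\mathbb Q$ and $v\in V$, the equation $\beta(\alpha)=c\alpha+v$ has countably many solutions. We can therefore choose $\alpha\notin V$ such that $\beta=\beta(\alpha)$ lies outside $V+\mathbb Q\alpha$. Choose a $\mathbb Q$-linear map $f:\mathbb R\to\mathbb R$ that fixes $V+\mathbb Q\alpha$ pointwise and sends $\beta$ to $\pi/2$.

Applying $f$ to all angles sends each instance of a linear rule to an instance of the same rule, and fixes the further equations. It therefore sends derivable equations to derivable, hence sound, equations. Now
$$\omega(-\alpha)Z^{0,0}_{2\alpha}=\rho\,\omega(-\beta)Z^{0,0}_{2\beta}$$
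is sound, because $2\cos\alpha=2\sqrt2\cos\beta$. Its image under $f$ asserts $2\cos\alpha=0$, which is false since $\alpha\notin\pi\mathbb Q$. So this equation is not derivable. ∎

**Proof of Corollary 3.** Suppose one of the first six rules followed from the others. Since (EU$_T$) consists of instances of (EU′), it would also be redundant in the axiomatisation of [13], which is minimal. If (EU$_T$) followed from the others, six linear rules would be complete by Theorem 1, contradicting Theorem 2. ∎

### A.2 Proofs for Clifford

**Proof of Proposition 4.** By (H) and (I$_g$), $HX_0H=I$. So $H$ has an inverse $h$, which is symmetric, and each red spider is the green one with $h$ on every leg. Put $Q=X_0=h^2$. Then $u=h\mathbf 1$ and $\nu=h\mu(h\otimes h)$. We must show that $Q=I$.

By (IV), $\rho$ is a unit with inverse $\tau$. By (CP), $\operatorname{diag}(a)u=\tau(a^\top u)u$. We record three consequences.

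- By (IV), $Z_\alpha u=u$. Moreover $\omega(0)=\tau\,p_\pi^\top u=1$.
- If $G$ is an invertible green map, then $Gu\sim u$. Indeed $Gu=su$ for some scalar $s$, and $\rho=s\,\mathbf 1^\top G^{-1}u$.
- A scalar $s$ can be recovered from $sI$, as $s=\tau u^\top(sI)\mathbf 1$. In particular, if $sD$ is invertible for some $D:1\to1$, then $s$ is a unit.

*Step 1: $Q\mathbf 1=\kappa\mathbf 1$ for a unit $\kappa$.* Let $q=Q\mathbf 1=hu$. By (CP),
$$\mathbf 1^\top\nu=u^\top\mu(h\otimes h)=\tau\,q^\top\otimes q^\top .$$
Composing (B) with $I\otimes\mathbf 1^\top$ thus gives $\nu(\operatorname{diag}(q)\otimes\operatorname{diag}(q))=\nu$. With $F=h\operatorname{diag}(q)h^{-1}$, this reads $\mu(F\otimes F)=\mu$.

Plugging $\mathbf 1$ into the first input gives $\operatorname{diag}(F\mathbf 1)F=I$. A symmetric map with a right inverse is invertible, so $F$ is the inverse of a green map. Hence $hq=Fu\sim u=h\mathbf 1$, and $q\sim\mathbf 1$.

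*Step 2: $Q^2=I$, and conjugation by $Q$ preserves green maps.* Let $N=\nu(u\otimes I)=h\operatorname{diag}(q)h=\kappa Q$. Plugging $u$ into the first input of (B) and using (CP) gives $(N\otimes N)\Delta=\Delta N$. By transposition,
$$\mu(N\otimes N)=N\mu .$$
Plugging $\mathbf 1$ into one input gives $\kappa^2N=N$, so $\kappa^2=1$ and $N\mathbf 1=\mathbf 1$. Composing with $\mathbf 1^\top$ instead gives $N^\top N=I$, because $\mathbf 1^\top\mu$ is the cup. Hence $Q^2=N^2=I$, and
$$Q\operatorname{diag}(a)Q=N\operatorname{diag}(a)N=\operatorname{diag}(Na).$$

*Step 3: the instance $\alpha=-\pi/2$.* Here $(\beta_1,\beta_2,\beta_3,\gamma)=(\frac\pi2,\frac{3\pi}4,0,-\frac\pi4)$. With $w=\omega(-\frac\pi4)$ and $\tilde S=X_{\pi/2}=hSh$, the rule reads
$$THS^{-1}=w\,QT^3\tilde S .$$
In particular $w$ is a unit. Let $G=QTQT^{-1}$, which is a green map by Step 2. Multiplying by $Q$ on the left and using $QH=h$, we get
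$$w\tilde S=G\,S^{-1}hS^{-1}.$$
The left side is symmetric, so transposition gives $Gh=hG$. Also $Gu=u$, since $Tu=u$, $Qu=\kappa u$ and $\kappa^2=1$. Thus $hG\mathbf 1=Gu=h\mathbf 1$, so $G\mathbf 1=\mathbf 1$ and $G=I$. Therefore $Q$ commutes with $T$ as well as with $h$, and
$$h=w\,S\tilde SS.\tag{2}$$

*Step 4: the instance $\alpha=\pi/2$.* Here $(\beta_1,\beta_2,\beta_3,\gamma)=(\frac\pi2,\frac\pi4,\pi,0)$, so $THS=XT\tilde S$, where $X=hS^2h$. Substituting $H=Qh$ and (2) gives
$$wQThS^2=XT^{-1}h .$$
Multiplying by $h$ on the right gives $wTXT=X$. Hence $w^2SXS=X$.

We also have $\tilde S^2=QX$ and $X^2=Q^2=I$. By (2), $\tilde SS\tilde S=h(S\tilde SS)h=Q\,S\tilde SS$. We now compute $(S\tilde S)^3$ in two ways:
$$(S\tilde SS)(\tilde SS\tilde S)=w^{-2}Qh^2=w^{-2}I,$$
$$S\tilde S(S\tilde SS)\tilde S=Q\,S\tilde S^2S\tilde S^2=Q\,SXSX=w^{-2}Q .$$
So $Q=I$. This is (I$_r$), and it implies $h=H$.

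*Step 5: (HD).* Applying (2) to $u$ gives $\mathbf 1=wSHp_{\pi/2}$, that is, $wHp_{\pi/2}=p_{-\pi/2}$. Therefore
$$w\tilde S=\nu(wHp_{\pi/2}\otimes I)=\nu(p_{-\pi/2}\otimes I),$$
and (2) becomes (HD). Finally, (2) expresses $wI$, and hence $w$, as a Clifford diagram. ∎

**Proof of Lemma 5.** By bending wires, write the filled contexts as $C(a_1\otimes\dots\otimes a_n)$ and $C'(a_1\otimes\dots\otimes a_n)$, with $C$ and $C'$ Clifford. Product vectors span the input space, so $C$ and $C'$ have the same non-zero value. By [3], $C=C'$ follows from the Clifford rules listed in Section 3.

Every diagram in this derivation has non-zero value, so (ZO) is never used (an observation also made in [10]). The other rules are available by (IV) and Proposition 4. ∎

**Proof of Lemma 6.** Write $D=\operatorname{diag}(a)$. By Lemma 5, $E\mathbf 1=s\mathbf 1$ for some scalar $s$. So $sa=DE\mathbf 1\sim\mathbf 1$. Applying $\langle0|$ shows that $s$ is a unit. Hence $a\sim\mathbf 1$ and $D\sim I$, and then $E\sim I$. ∎

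**Proof of Proposition 7.** The claims on $\omega$ follow from (S) and the multilinear identity $\langle1|a\,\langle1|b=\langle1|(a\cdot b)$. In particular every $\omega(\gamma)$ is a unit.

By (1), replacing $\alpha$ with $\alpha+\pi$ replaces $(\beta_1,\beta_2,\beta_3)$ with $(\pi-\beta_1,\pi-\beta_2,\beta_3+\pi)$. Comparing the two instances of (EU$_T$) gives
$$X_{\beta_3}Z_{\beta_2}X_{\beta_1}Z\sim X_{\beta_3+\pi}Z_{\pi-\beta_2}X_{\pi-\beta_1}.$$
Since $ZX=-XZ$, this yields $Z_{\beta_2}X_{\beta_1}Z\sim(XZ_{-\beta_2}X)ZX_{-\beta_1}$, or equivalently
$$(XZ_{\beta_2}XZ_{\beta_2})\,(X_{\beta_1}ZX_{\beta_1}Z)\sim I .$$
The first factor is green and the second is red. By Lemma 6, $XZ_{\beta_2}X\sim Z_{-\beta_2}$.

The angles $\beta$ with $XZ_\beta X\sim Z_{-\beta}$ form a subgroup of $\mathbb R$. It contains the range $[\frac\pi4,\frac{3\pi}4]$ of $\beta_2$, so it is all of $\mathbb R$. Finally, if $XZ_\beta X=sZ_{-\beta}$, composing with $\langle0|$ and $|0\rangle$ gives $\omega(\beta)=s\,\langle0|p_{-\beta}=s$. ∎

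### A.3 Proofs for Real States

**Proof of Lemma 8.** Item 4, the conjugation rule, and the identity $\mathbf k[\frac1{\sqrt2}SHa]=\operatorname{diag}(a)$ come from multilinear identities; for $R_{\mathbf j}(\theta)^\top$ they give $R_{-\mathbf j}(\theta)$. The last identity and conjugation by $H$ give item 1.

For $\mathbf q=\mathbf k$, additivity follows from (S) and Proposition 7. So does the sign rule, since
$$R_{-\mathbf k}(\theta)=XR_{\mathbf k}(\theta)X=\omega(\theta)Z_{-2\theta}=R_{\mathbf k}(-\theta).$$
Conjugation transfers both to every $\mathbf q$. For item 3, $\omega(-\theta)$ is a power of $\omega(-\frac\pi4)$, which is Clifford by Proposition 4. ∎

**Proof of Lemma 9.** Let $V=R_{\mathbf i}(\frac\pi4)$ and $W=R_{\mathbf k}(\frac\pi4)$, so that $H\sim VWV$ and $W\mathbf iW^{-1}=\mathbf j$. Given $y$, take $\alpha=2y-\frac\pi2$. Since $THZ_\alpha=TX_\alpha H$, the rule (EU$_T$) gives
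$$R_{\mathbf k}(\tfrac\pi8)R_{\mathbf i}(y)\,WV\sim R_{\mathbf i}(\tfrac{\beta_3}2)R_{\mathbf k}(\tfrac{\beta_2}2)R_{\mathbf i}(\tfrac{\beta_1}2).$$
Multiplying on the right by $V^{-1}W^{-1}$, we obtain
$$R_{\mathbf k}(\tfrac\pi8)R_{\mathbf i}(y)\sim R_{\mathbf i}(\tfrac{\beta_3}2)\,R_{\mathbf k}(\tfrac{\beta_2}2-\tfrac\pi4)\,R_{\mathbf j}(\tfrac{\beta_1}2-\tfrac\pi4).$$
This is the first form, for $(\mathbf p,\mathbf q,\varepsilon)=(\mathbf k,\mathbf i,1)$.

For the second form, take the first form at $y-\frac\pi4$ and multiply it by $V$ on the right. Moving $V$ through the last two rotations exchanges the axes $\mathbf j$ and $\mathbf k$, up to sign, and $V$ is then absorbed by the first rotation.

In general, some Clifford unitary conjugates $(\mathbf k,\mathbf i,\mathbf j)$ to $(\varepsilon\mathbf p,\mathbf q,\pm\mathbf r)$. The signs on the right side are absorbed in the angles. ∎

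**Proof of Proposition 10.** Write $R=R_{\mathbf j}$. Let $\mathcal C$ be the set of states $v$ with $v\sim\varphi(\theta)$ for some $\theta$. Since $\varphi(\theta+\pi)=-\varphi(\theta)$, such a state is determined modulo $\sim$ by its *slope* $\tan\theta$. Let $\Gamma$ be the group of invertible $1\to1$ diagrams $g$ with $g\mathcal C=\mathcal C$. It is closed under $\sim$ and contains $X$, $Z$ and every $R(\theta)$.

*Step 1: a real identity.* For every $y$, Lemma 9 gives $x,a,b$ with
$$R_{\mathbf k}(\tfrac\pi8)R(y)\sim R(x)R_{\mathbf k}(a)R_{\mathbf i}(b).$$
We apply $L$ to both sides, using the multilinear identities
$$L(\mathbf j[v]\,N\,\mathbf j[v'])=\mathbf j[v]\,L(N)\,\mathbf j[v'],\qquad L(\mathbf k[v])=Z[v],\qquad L(\mathbf k[v]\,\mathbf i[v'])=X[v']\,Z[v].$$
The last one holds because $\mathbf{ki}=\mathbf j=XZ$. We obtain
$$M\,R(y)\sim R(x)\,E\,D,\tag{3}$$
where $M=Z[\varphi(\frac\pi8)]$, $D=Z[\varphi(a)]$ and $E=X[\varphi(b)]$.

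Since $Z[v]=\sqrt2\operatorname{diag}(Hv)$, we have $M=\sqrt2\operatorname{diag}(\varphi(\frac\pi8))$ and $D=\sqrt2\operatorname{diag}(\varphi(\theta))$ with $\theta=\frac\pi4-a$. So $M$ and $D$ are green maps, and $E$ is a red map.

*Step 2: $M\in\Gamma$.* The state $D|0\rangle$ is a scalar multiple of $|0\rangle$, and $E|0\rangle=\varphi(b)$. Applying (3) to $|0\rangle$ therefore gives
$$M\varphi(y)=s_y\,\varphi(x+b)\tag{4}$$
for some scalar $s_y$.

For $y=\frac{3\pi}8$, the left side has value $\frac12(1,1)^\top$. By soundness $x+b\in\frac\pi4+\pi\mathbb Z$, so $M\varphi(\frac{3\pi}8)=s\mathbf 1$ for some scalar $s$. Applying $\mathbf 1^\top$,
$$2s=\sqrt2\,\varphi(\tfrac\pi8)^\top\varphi(\tfrac{3\pi}8)=\sqrt2\,\langle0|R(\tfrac\pi4)|0\rangle=1 .$$
Hence $\varphi(\frac\pi8)\cdot\varphi(\frac{3\pi}8)\sim\mathbf 1$. As $XMX=\sqrt2\operatorname{diag}(\varphi(\frac{3\pi}8))$, the map $M$ is invertible, with $M^{-1}\sim XMX$. In particular $M\mathbf jM\sim\mathbf j$.

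For arbitrary $y$, equation (4) now gives
$$1=\varphi(y)^\top\varphi(y)=s_y\,\varphi(y)^\top M^{-1}\varphi(x+b),$$
so $s_y$ is a unit. Thus $M\mathcal C\subseteq\mathcal C$. The same holds for $M^{-1}\sim XMX$, so $M\in\Gamma$.

*Step 3: $D^2\in\Gamma$.* Let $g=ED$. By (3),
$$g\sim R(-x)MR(y),\qquad g^\top=DE\sim R(-y)MR(x).$$
Both belong to $\Gamma$. In particular $D$ and $E$ are invertible. Moreover $g\,\mathbf j\,g^\top\sim\mathbf j$, because $M\mathbf jM\sim\mathbf j$.

We have $\mathbf jD\mathbf j^{-1}=XDX$ and $\mathbf jE\mathbf j^{-1}=ZEZ$. So the last relation reads $ED(XDX)(ZEZ)\sim I$. Conjugating by $E$ gives
$$(DXDX)(ZEZE)\sim I .$$
By Lemma 6, $EZE\sim Z$. Therefore
$$g^\top Zg=D(EZE)D\sim DZD=ZD^2,$$
and $D^2\in\Gamma$.

*Step 4: all slopes.* Let $\Lambda_0\subseteq\mathbb R^\times$ be the set of slopes of those $v\in\mathcal C$ with $\operatorname{diag}(v)\in\Gamma$. It is a subgroup. Indeed, for two such states, $v\cdot v'=\operatorname{diag}(v)v'$ lies in $\mathcal C$, and its green map lies in $\Gamma$. Likewise $\operatorname{diag}(v)^{-1}\mathbf 1$ lies in $\mathcal C$, and its green map is $\operatorname{diag}(v)^{-1}$. Also $-1\in\Lambda_0$, because $Z\in\Gamma$.

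By Step 3, $D^2\mathbf 1\in\mathcal C$ and $\operatorname{diag}(D^2\mathbf 1)=D^2\in\Gamma$. So $\tan^2\theta\in\Lambda_0$. To find this number, compare the squared norms of the two columns in the values of (3). They are $1\pm\frac{\cos2y}{\sqrt2}$ on the left, and $2\cos^2\theta$ and $2\sin^2\theta$ on the right. Hence
$$\tan^2\theta=\frac{\sqrt2-\cos2y}{\sqrt2+\cos2y}.$$
As $y$ varies, this covers a neighbourhood of 1. So $\Lambda_0=\mathbb R^\times$.

Thus, for all angles $\theta,\theta'\notin\frac\pi2\mathbb Z$, the state $\varphi(\theta)\cdot\varphi(\theta')=\operatorname{diag}(\varphi(\theta))\varphi(\theta')$ lies in $\mathcal C$. By soundness its slope is $\tan\theta\tan\theta'$. ∎

### A.4 Proofs for Symmetric Decompositions

**Proof of Proposition 11.** The values of the two decompositions are
$$[\![A(x,a)]\!]=\cos a\,(\cos2x+\mathbf k\sin2x)+\mathbf i\sin a,\qquad [\![B(y,b)]\!]=\cos b\,(\cos2y+\mathbf i\sin2y)+\mathbf k\sin b .$$
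Call an angle *generic* if it is not in $\frac\pi4\mathbb Z$. Write $x\bowtie y$ if $A(x,a)\sim B(y,b)$ for some $a,b$.

Suppose this holds with $x$ and $y$ generic. If $\cos a=0$, the real parts give $\cos b=0$, and then the $\mathbf i$-parts give $\sin a=0$, which is absurd. So $\cos a\neq0$, and symmetrically $\cos b\neq0$. Comparing coefficients gives
$$\tan a=\cos2x\tan2y,\qquad\tan b=\tan2x\cos2y.\tag{5}$$
In particular $a,b\notin\frac\pi2\mathbb Z$.

*Step 1: $\frac\pi8\bowtie y$ for every $y$.* The second form in Lemma 9 gives $R_{\mathbf k}(-\frac\pi8)R_{\mathbf i}(y)\sim R_{\mathbf i}(x')R_{\mathbf j}(a')R_{\mathbf k}(b')$, that is,
$$R_{\mathbf i}(y)R_{\mathbf k}(-b')\sim R_{\mathbf k}(\tfrac\pi8)R_{\mathbf i}(x')R_{\mathbf j}(a').$$
Multiply each side on the right by its own transpose. The factor $R_{\mathbf j}(a')$ cancels, and we get $B(y,-2b')\sim A(\frac\pi8,2x')$. Conjugating by $H$ shows that also $x\bowtie\frac\pi8$ for every $x$.

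*Step 2: $x\bowtie y$ for all generic $x,y$.* Put
$$A_x=R_{\mathbf k}(x)\,\mathbf i[\mathbf 1]\,R_{\mathbf k}(x),\qquad B_y=R_{\mathbf i}(y)\,\mathbf k[\mathbf 1]\,R_{\mathbf i}(y).$$
Apply Lemma 5, treating the two outer rotations as independent holes. It gives
$$A(x,a)=\Phi_{\varphi(a)}(A_x),\qquad B(y,b)=\Psi_{\varphi(b)}(B_y).$$
The same lemma gives
$$\Phi_v\Phi_{v'}=\Phi_{v\cdot v'},\qquad\Psi_v\Psi_{v'}=\Psi_{v\cdot v'},\qquad\Phi_v\Psi_{v'}=\Psi_{v'}\Phi_v,\qquad \Phi_{\mathbf 1}=\Psi_{\mathbf 1}=\mathrm{id}.$$
By Proposition 10, the group $\Lambda\times\Lambda$ therefore acts on $1\to1$ diagrams modulo $\sim$.

In view of (5), for generic $x,y$ we have $x\bowtie y$ exactly when $A_x$ and $B_y$ lie in the same orbit. By Step 1, consecutive terms of the sequence
$$A_x,\quad B_{\pi/8},\quad A_{\pi/8},\quad B_y$$
lie in the same orbit. Hence $x\bowtie y$.

*Step 3: conclusion.* Let $x$ be generic and $a\notin\frac\pi2\mathbb Z$. Choose $y$ with $\tan2y=\tan a/\cos2x$, so that $y$ is generic. Step 2 gives $A(x,\tilde a)\sim B(y,b)$ for some $\tilde a,b$. By (5), $\tilde a\equiv a\pmod\pi$, so $A(x,a)=\pm A(x,\tilde a)\sim B(y,b)$.

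The remaining cases follow from Lemma 8.

- If $a\in\pi\mathbb Z$, then $A(x,a)\sim R_{\mathbf k}(2x)=B(0,2x)$.
- If $a\in\frac\pi2+\pi\mathbb Z$, then $A(x,a)\sim\mathbf i=B(\frac\pi4,0)$.
- If $x\in\frac\pi2\mathbb Z$, then $A(x,a)\sim R_{\mathbf i}(\pm a)=B(\pm\frac a2,0)$.
- If $x\in\frac\pi4+\frac\pi2\mathbb Z$, then $A(x,a)\sim R_{\mathbf j}(\pm a)\,\mathbf k=B(\frac\pi4,\frac\pi2\mp a)$. ∎

**Proof of Lemma 12.** Let $\mathcal G$ be the group of words modulo $\approx$. It is generated by the $R_{\mathbf i}(\theta)$ and the $R_{\mathbf k}(\theta)$. Taking values defines a surjective homomorphism $\mathcal G\to SU(2)/\{\pm1\}=SO(3)$. We show that it is injective.

By the hypothesis and its conjugate under $H$, the subsets $\{A(x,a)\mathbf j\}$ and $\{B(y,b)\mathbf j\}$ of $\mathcal G$ coincide. Call this set $\mathcal H$. Since
$$A(x,a)\mathbf j=R_{\mathbf k}(x)\,R_{\mathbf i}(a)\mathbf j\,R_{\mathbf k}(-x),$$
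it is closed under conjugation by every $R_{\mathbf k}(\theta)$. By its second description, it is also closed under conjugation by every $R_{\mathbf i}(\theta)$, and hence by all of $\mathcal G$.

The value of $A(x,a)\mathbf j$ is
$$\cos a\,(\mathbf j\cos2x-\mathbf i\sin2x)+\mathbf k\sin a,$$
the half-turn about the axis of longitude $2x$ and latitude $a$. Two pairs $(x,a)$ describe the same unoriented axis only in two cases:

- both have $\cos a=0$, and then $A(x,a)=\pm\mathbf i$ for both;
- they are connected by the moves $(x,a)\leftrightarrow(x,a+\pi)$ and $(x,a)\leftrightarrow(x+\frac\pi2,-a)$, each of which changes $A(x,a)$ only by a sign.

So for each line $\ell$ through the origin, exactly one element $h_\ell\in\mathcal H$ maps to the half-turn about $\ell$. By uniqueness, $gh_\ell g^{-1}=h_{g\ell}$ for all $g\in\mathcal G$. Every $h_\ell$ is thus conjugate to $\mathbf j$, and $h_\ell^2=1$.

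For $\ell\perp\mathbf k$, the element $h_\ell$ has the form $R_{\mathbf k}(\theta)\mathbf j$. A product of three such elements has the same form. By conjugation, *a product of three elements of $\mathcal H$ with coplanar axes lies in $\mathcal H$.*

Now take four lines $\ell_1,\dots,\ell_4$. A plane containing $\ell_1,\ell_2$ and a plane containing $\ell_3,\ell_4$ have a line $\ell$ in common. Therefore
$$h_{\ell_1}h_{\ell_2}h_{\ell_3}h_{\ell_4}=(h_{\ell_1}h_{\ell_2}h_\ell)(h_\ell h_{\ell_3}h_{\ell_4})\in\mathcal H\mathcal H .$$
So $\mathcal H\mathcal H$ is a subgroup. It contains $R_{\mathbf k}(2x)\approx(A(x,0)\mathbf j)\mathbf j$ and $R_{\mathbf i}(a)\approx(A(0,a)\mathbf j)\mathbf j$, so it equals $\mathcal G$. If $h_\ell h_{\ell'}$ maps to the identity of $SO(3)$, then $\ell=\ell'$, and $h_\ell h_{\ell'}=1$. ∎

**Proof of Proposition 13.** By Proposition 11 and Lemma 12, with $U$ the group of all units, words whose values agree up to sign are related by $\sim$.

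By Lemma 8, every rotation, and hence every word $g$, satisfies $g\,\mathbf j\,g^\top=\mathbf j$. So if two words satisfy $g=sg'$, then $\mathbf j=s^2\mathbf j$ and $s^2=1$.

Given $x,a$, let $g=R_{\mathbf k}(x)R_{\mathbf i}(\frac a2)$. Every element of $SO(3)$ is a product of rotations about $\mathbf i$, $\mathbf k$ and $\mathbf j$, in this order. So there is a word $g'=R_{\mathbf i}(y)R_{\mathbf k}(\frac b2)R_{\mathbf j}(\theta)$ with the same value as $g$ up to sign. Then $g=sg'$ with $s^2=1$, and
$$A(x,a)=gg^\top=s^2g'g'^\top=B(y,b).$$
The hypothesis of Lemma 12 thus holds for $U=\{\pm1\}$. Two words with the same value are therefore derivably equal up to sign, and soundness excludes the sign $-1$. ∎
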